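\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{them}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nott}[lem]{Notation}
\newtheorem{remq}[lem]{Remark}
\numberwithin{equation}{section}

\title{On the existence of stationary Markov transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Markov transformation of Boubel and Juillet erases the memory of a process
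along finer and finer sets of times. We ask whether it can turn a stationary
process into a stationary Markov process. The answer is yes for every reversible
process that is continuous in probability, on any Polish space. In general the
answer is no. We construct three stationary processes for which the procedure is
tight, and yet no choice of the times has a stationary Markov limit: a Gaussian
process, a real process with continuous paths, and a planar It\^o process with
bounded coefficients. Along equally spaced times, none of their limits is Markov.
Consequently, no rule for selecting a Markov transform commutes with time shifts.
\end{abstract}

\section{Introduction}

\subsection{Mimicking problems and time homogeneity}

A mimicking theorem replaces a given process by a simpler one with the same
one-dimensional marginals. Three such results form the background of this article.
\begin{enumerate}
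\item Kellerer \cite{Ke} mimics a real martingale by a Markov martingale.
\item Gy\"ongy \cite{Gy}, following Krylov \cite{Kr}, mimics an It\^o process by a
solution of a stochastic differential equation. Brunick and Shreve \cite{BS}
remove his ellipticity and boundedness assumptions, but do not obtain the Markov
property in general.
\item Boubel and Juillet \cite{BJ} mimic an increasing real process by an
increasing Markov process.
\end{enumerate}
The constructions of \cite{BS} and \cite{BJ} rest on the same operation: the
process is forced to forget its past at finitely many times, and these times are
then made dense. Ley \cite{Ley} studied this operation in its own right, as a
candidate for a general mimicking method.

If the initial process is stationary, a general method should return a stationary
Markov process, that is, a transition \emph{semigroup} with the prescribed
invariant measure. We show that this operation always can when the process is
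reversible, and that it cannot in general.

\subsection{Markov transformation}

Let $X=(X_t)_{t\in\R}$ take values in a Polish space. We use the vocabulary of
\cite{BJ,Ley}.

\begin{defi}
For a finite set $R\subset\R$, let $X^R$ be the process, unique in law, with the
two following properties. It has the law of $X$ on the closure of each component
of $\R\setminus R$. At each time of $R$, its past and its future are conditionally
independent given its present.

A sequence $(R_n)$ is \emph{admissible} if $\min R_n\to-\infty$,
$\max R_n\to+\infty$, and the largest gap of $R_n$ tends to $0$. A Markov process
$Y$ is a \emph{Markov transform} of $X$ if the finite-dimensional laws of
$X^{R_n}$ converge to those of $Y$ for some admissible sequence. It is a
\emph{local} Markov transform if, for all $s<t$, the pair $(X^{R_n}_s,X^{R_n}_t)$
converges in law to $(Y_s,Y_t)$ for some admissible sequence depending on $(s,t)$.
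\end{defi}

Ley proved that a real stationary Gaussian process with continuous covariance has
a stationary Markov transform, and that it may have infinitely many
\cite[Section 6]{Ley}. Other existence results concern processes with increasing
kernels \cite{BJ}, Gaussian processes in $\R^d$ \cite[Section 5]{Ley}, and
processes whose disintegrations stay in a compact set of continuous maps
\cite{Pi}. In all these settings the composition of transition kernels is jointly
continuous. In general it is only continuous in each factor separately, and the
Markov property may be lost in the limit.

Ley asks whether a limit of $(X^{R_n})$ must be Markov, and Pitcho
\cite[Question 2]{Pi} raises a related question. Non-Markov limits already appear
in \cite{BJ}, where they are avoided by a careful choice of the sets $R_n$,
containing certain exceptional times of the process. A stationary process has no
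exceptional time.

\subsection{Main results}

Let $X$ be stationary with marginal $\mu$. For $h\ge0$, define the operator $F(h)$
on $L^2(\mu)$ by $F(h)f(X_0)=\E(f(X_h)\mid X_0)$. Our first result assumes nothing
about the regularity of these operators.

\begin{main}\label{A}
Let $X$ be a stationary process with values in a Polish space, continuous in
probability, such that $(X_0,X_h)$ and $(X_h,X_0)$ have the same law for all $h$.
Then $X$ has a stationary and reversible Markov transform.

More precisely, every sequence $h_n\to0^+$ has a subsequence with the following
properties. For all $t>0$, $F(h_n)^{\lfloor t/h_n\rfloor}$ converges weakly to an
operator $S(t)$. The formula
\[
\mathcal E(u)=\lim_{\delta\to0^+}\delta^{-1}\ps{u-S(\delta)u}{u}\in[0,+\infty]
\]
defines a closed quadratic form, whose semigroup is the transition semigroup of a
Markov transform of $X$.
\end{main}

The domain of $\mathcal E$ need not be dense, and the semigroup is extended by $0$
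on its orthogonal complement. Theorem~\ref{A} applies for instance to any Borel
function of independent real stationary Gaussian processes with continuous
covariances. For a single Gaussian process it gives the Ornstein--Uhlenbeck
transforms of \cite[Lemma 6.1]{Ley}. When $X$ is a function of a reversible Markov
process, the convergence of $F(t/n)^n$ is a case of Kato's product formula
\cite{Ka}, and Kato's monotonicity argument is one step of our proof.

We now come to the main result. For a stationary process $X$ and $t>0$, let $\NN_t$
be the closed convex hull of the laws of $(X^R_0,X^R_t)$, where $R$ ranges over
all finite sets. Taking the convex hull also covers random sets of times that are
independent of the process.

\begin{main}\label{B}
There is a stationary Gaussian process $X$ with continuous paths in $\R^\N$ such
that:
\begin{enumerate}
\item[(a)] No stationary Markov process $Y$ satisfies
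$\mathrm{Law}(Y_0,Y_t)\in\NN_t$ for all $t>0$. In particular, $X$ has no
stationary Markov transform, not even a local one.
\item[(b)] The laws of the processes $X^R$, $R$ finite, are tight for locally
uniform convergence.
\item[(c)] If $(R_n)$ is admissible and each $R_n$ is equally spaced, no limit
point of $(X^{R_n})$ is a Markov process.
\end{enumerate}
\end{main}

For Gaussian processes, infinite dimension is necessary. Indeed, let $K$ be a
continuous stationary covariance in $\R^d$ with $K(0)=I$. The limit of
$K(1/n)^{\lfloor nt\rfloor}$ along a free ultrafilter is a semigroup of matrices,
and it defines a stationary local Markov transform. Outside the Gaussian class,
the obstruction occurs in low dimension.

\begin{main}\label{C}
Properties (a), (b) and (c) also hold for some bounded real stationary process
with continuous paths, and for some stationary It\^o process in $\R^2$ with
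bounded drift and bounded diffusion coefficient.
\end{main}

\begin{remq}
\begin{enumerate}
\item Boubel and Juillet attach a canonical Markov transform to each quantile
process. By Theorem~\ref{C}, no map sending each real continuous process to one of
its Markov transforms commutes with time shifts, since such a map would preserve
stationarity.
\item The proof yields an orthogonal group $(U_t)$ and an orthogonal projection
$P$ with the following property. No semigroup $(T_t)$ is such that each $T_t$ is a
weak limit of products $PU_{h_1}P\cdots PU_{h_p}P$ with $h_i>0$ and $\sum h_i=t$.
Matolcsi and Shvidkoy \cite{MS} showed that $(U_{t/n}P)^n$ may diverge. Their
projections have rank one, so some semigroup is still reached in this sense.
\item These theorems concern the Markov transformation. We do not decide whether
Gy\"ongy's equation always has a stationary Markov solution with the right
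marginal, obtained by other means. For the It\^o process of Theorem~\ref{C} it has
one (Remark~\ref{r:sde}).
\end{enumerate}
\end{remq}

\noindent\textbf{Formal computation.} The following heuristic explains
Theorem~\ref{B}. Consider a linear system on a tree, in which a vertex of type $k$
is coupled with strength $\sqrt{c_k}$ to one child of each type $j>k$. If the
system generates a semigroup, the usual recursion for resolvents on trees (see
e.g.\ \cite{ATA}) gives
\begin{equation}\label{e:yablo}
x_k=\Big(1+c_k\sum_{j>k}x_j\Big)^{-1},\qquad k\ge1.
\end{equation}
For very large $c_k$, this says that $x_k$ is close to $1$ exactly when all the
later $x_j$ are negligible. This is Yablo's paradox \cite{Ya}. Finely tuned
intermediate values would offer a way out. We exclude them by making $c_k$ random
and independent of $(x_j)_{j>k}$, a step inspired by the first of Levy's examples
of games without measurable stationary equilibria \cite{Le}.

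If only the types $k\le n$ are kept, \eqref{e:yablo} has a solution, with $x_n=1$
and the other $x_k$ small. As $n\to\infty$, the vertices of type $n$ leave the
state space but survive as a hidden memory. Erasing this memory activates another
remote type, which creates a hidden memory again.

\subsection{Organization of the article}

Section~\ref{s:not} translates the Markov transformation into products of
operators. Section~\ref{s:A} proves Theorem~\ref{A}. Section~\ref{s:B}, which does
not depend on Section~\ref{s:A}, proves Theorem~\ref{B}. Section~\ref{s:C} derives
the two examples of Theorem~\ref{C} from the Gaussian one.

\section{Notation and basic facts}\label{s:not}

\begin{nott}[Operators]
Hilbert spaces are real and separable. For operators, ``weak'' and ``strong''
refer to the operator topologies. Every sequence of contractions has a weakly
convergent subsequence. Weak and strong convergence of contractions are uniform
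when the test vectors range over compact sets. If $T$ is a contraction and
$\|e\|=1$, then
\begin{equation}\label{e:contr}
\max\big(\|Te-e\|^2,\|T^*e-e\|^2\big)\le2(1-\ps{Te}{e}).
\end{equation}
\end{nott}

\begin{nott}[Couplings]
We identify a coupling $\gamma$ of $\mu$ with itself with the contraction $M$ of
$L^2(\mu)$ given by $\ps f{Mg}=\int f(x)g(y)\,\gamma(dx,dy)$. The operators so
obtained are the \emph{Markov operators}: they preserve positivity and
$M1=M^*1=1$. Weak convergence of couplings is weak convergence of operators.
Stationary Markov processes with marginal $\mu$ correspond to semigroups
$(T_t)_{t>0}$ of Markov operators, with no continuity required in $t$.
\end{nott}

Let $X$ be stationary. If $R\cap\,]s,t[\,=\{r_1<\dots<r_p\}$, the law of
$(X^R_s,X^R_t)$ is
\begin{equation}\label{e:prod}
F(r_1-s)F(r_2-r_1)\cdots F(t-r_p).
\end{equation}
If $X$ is continuous in probability, then $t\mapsto u(X_t)$ is continuous in $L^2$
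for every $u\in L^2(\mu)$, by density of bounded continuous functions. In
particular $F(h)$ and $F(h)^*$ tend strongly to $I$ as $h\to0$.

\begin{lem}\label{l:grid}
For a stationary process that is continuous in probability, (a) implies (c).
\end{lem}

\begin{proof}
Let $R_n$ have step $h_n$ and assume $X^{R_n}\to Y$. For large $n$, the product
\eqref{e:prod} equals $F(\alpha_n)F(h_n)^{m_n}F(\alpha'_n)$, with
$\alpha_n,\alpha'_n\le h_n$ and $|m_n-\lfloor(t-s)/h_n\rfloor|\le2$. It thus has
the same weak limit as $F(h_n)^{\lfloor(t-s)/h_n\rfloor}$. So the law of
$(Y_s,Y_t)$ depends only on $t-s$. If $Y$ were Markov, it would be stationary,
contradicting (a).
\end{proof}

\begin{lem}\label{l:code}
Let $\phi$ be a Borel map between Polish spaces such that
$\chi\circ\phi=\mathrm{id}$ $\mu$-a.e.\ for some Borel map $\chi$. Then
$\phi(X^R)$ has the law of $\phi(X)^R$, and (a) holds for $\phi(X)$ if and only if
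it holds for $X$.
\end{lem}

\begin{proof}
At each time, conditioning on the state or on its image by $\phi$ is the same.
This gives the first claim. The map $f\mapsto f\circ\phi$ is an isometry of
$L^2(\phi_\#\mu)$ onto $L^2(\mu)$. It identifies the Markov operators of the two
spaces and the operators $F(h)$ of the two processes, which gives the second.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:A}

There is no reason for $S$ to be a semigroup. We first show that a second Markov
transformation turns it into one. We then realize the two successive limits with a
single admissible sequence, by using very different steps on successive blocks of
time.

\subsection{Construction of the semigroup}

The operators $F(h)$ are self-adjoint. Set $S_n(0)=I$ and
$S_n(t)=|F(h_n)|^{t/h_n}$ for $t>0$. By the spectral theorem, for $u\in L^2(\mu)$
and $0\le r\le r'$,
\begin{gather}
\sup_{m\ge0}\|F(h_n)^mu-S_n(mh_n)u\|\le2\|u-F(h_n)u\|
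\xrightarrow[n\to\infty]{}0,\label{e:sign}\\
\|S_n(r)u-S_n(r')u\|^2\le\ps{S_n(r)u}{u}-\ps{S_n(r')u}{u}.\label{e:var}
\end{gather}
Let $\WW_\delta$ be the set of weak limit points of the sequences $(S_n(r_n))_n$
with $r_n\in[0,\delta]$, and let $\WW=\bigcup_{\delta>0}\WW_\delta$.

\begin{lem}\label{l:extract}
After replacing $(h_n)$ by a subsequence, the following holds. For all $t>0$,
$S_n(t)$ and $F(h_n)^{\lfloor t/h_n\rfloor}$ converge weakly to the same Markov
operator $S(t)$. For every compact $\mathcal G\subset L^2(\mu)$, the set
$\WW\mathcal G$ is relatively compact in norm.
\end{lem}

\begin{proof}
The maps $t\mapsto S_n(t)$ are $\eta^{-1}$-Lipschitz in operator norm on
$[\eta,+\infty[$. A diagonal extraction and \eqref{e:sign} give the first claim.

Let $u$ range over a countable dense subset of the unit ball, and $q$ over the
positive integers. By \eqref{e:var}, the curve $r\mapsto S_n(r)u$ is covered by
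$q^2$ closed balls of radius $1/q$ with centres in the unit ball. Extract again,
so that all these centres converge weakly as $n\to\infty$. The norm is weakly
lower semicontinuous, so $\WW u$ is covered by $q^2$ closed balls of radius $1/q$.
Since $\WW$ consists of contractions, $\WW\mathcal G$ is totally bounded.
\end{proof}

The functions $t\mapsto\ps{S_n(t)u}{u}$ are convex on $[0,+\infty[$. Hence the
non-negative operators $A_\delta=\delta^{-1}(I-S(\delta))$ increase as $\delta$
decreases. We use the following result \cite[Theorems 3.1 and 4.1]{Si}.

\begin{them}[Monotone convergence of forms]
Let $A_\delta$ be bounded non-negative self-adjoint operators that increase as
$\delta\downarrow0$. Then $\mathcal E(u)=\sup_\delta\ps{A_\delta u}u$ is a closed
form on $\{\mathcal E<\infty\}$. Let $Q$ be the projection onto the closure of
this domain, and $A$ the self-adjoint operator of $\mathcal E$ in the range of
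$Q$. Then $(I+A_\delta)^{-1}\to(I+A)^{-1}Q$ strongly.
\end{them}

We set $T_t=e^{-tA}Q$ for $t>0$.

\begin{lem}\label{l:kato}
If $Qv=v$, then $\ps{v-S(\delta)v}{v}\to0$ as $\delta\to0$. If $\delta_k\to0$,
$m_k\delta_k\to t>0$ and $W_k\in\WW_{\delta_k}$, then
$S(\delta_k)^{m_k}W_k\to T_t$ strongly.
\end{lem}

\begin{proof}
The first claim follows from $\ps{v-S(\delta)v}v\le\delta\mathcal E(v)$ by
density. By the Stone--Weierstrass theorem, the convergence of the resolvents
implies $e^{-tA_\delta}\to T_t$ strongly. Moreover
$(1-\delta_kx)_+^{m_k}\to e^{-tx}$ uniformly in $x\ge0$, so
$S(\delta_k)^{m_k}\to T_t$ strongly.

Fix $g\in L^2(\mu)$. By Lemma~\ref{l:extract}, we may assume that $W_kg$ converges
in norm to some $g'$. Since $S(\delta_k)\le W_k\le I$, the first claim gives
$W_kv\to v$ whenever $Qv=v$. As $W_k$ is self-adjoint, $Qg'=Qg$. Hence
$S(\delta_k)^{m_k}W_kg\to T_tg'=T_tg$.
\end{proof}

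Taking $W_k=I$ shows that $(T_t)$ is a semigroup of self-adjoint Markov operators.
Let $Y$ be the associated stationary and reversible Markov process.

\subsection{Construction of the admissible sequence}

Fix $N\ge1$ and a finite set $\mathcal F$ of Borel functions bounded by $1$. A
\emph{configuration} consists of times $-N<t_1<\dots<t_p<N$, with $p\le N$ and
gaps at least $1/N$, and of functions $f_1,\dots,f_p\in\mathcal F$.

\begin{pro}\label{p:blocks}
For every $\ee>0$, there is a finite set $R$ with endpoints $\pm N$ and gaps at
most $\ee$ such that, for every configuration,
\[
\Big|\E\prod_jf_j(X^R_{t_j})-\E\prod_jf_j(Y_{t_j})\Big|\le5N\ee.
\]
\end{pro}

\begin{proof}
\textbf{Choice of the blocks.} Given a configuration, define $v_p=1$, $g_j=f_jv_j$
and $v_{j-1}=T_{t_j-t_{j-1}}g_j$. Then $\E\prod f_j(Y_{t_j})=\ps1{g_1}$. All these
vectors have norm at most $1$. As the configuration varies, the $v_j$ stay in a
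compact subset $\mathcal V$ of the range of $Q$. The $g_j$ stay in the compact set
$\mathcal G=\{fv:f\in\mathcal F,\,v\in\mathcal V\}$. By Lemma~\ref{l:kato}, we can
fix an integer $q$ such that $\delta=2N/q$ is less than $\min(\ee,1/(3N))$ and
\begin{equation}\label{e:delta}
\ps{v-S(\delta)v}{v}\le\ee^2,\qquad\|S(\delta)^mWg-T_tg\|\le\ee
\end{equation}
for all $v\in\mathcal V$, $g\in\mathcal G$, $W\in\WW_\delta$, $t\in[1/N,2N]$ and
$|m\delta-t|\le2\delta$.

Let $a_i=-N+i\delta$ and $I_i=[a_{i-1},a_i[$. The set $R$ will consist of the
points $a_i$ and, in each block $I_i$, of the points of $a_{i-1}+h_{n_i}\N$. The
indices $n_1,\dots,n_q$ are chosen below. Each block contains at most one time
$t_j$. If it contains one, we call it \emph{marked}. Define the contraction $M_i$
by
\[
\ps u{M_iv}=\E\big(u(X^R_{a_{i-1}})\,f_j(X^R_{t_j})\,v(X^R_{a_i})\big),
\]
where the middle factor is omitted if $I_i$ is unmarked. Then
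$\E\prod f_j(X^R_{t_j})=\ps1{M_1\cdots M_q1}$.

\textbf{Behaviour of one block.} Let $n=n_i\to\infty$. If $I_i$ is unmarked, then
$M_i=F(h_n)^{\lfloor\delta/h_n\rfloor}F(h')$ with $h'<h_n$, so $M_i\to S(\delta)$
weakly. If $I_i$ is marked with the function $f$, then
\[
M_i=F(h_n)^m\,F_f\,F(h_n)^{m'}F(h'),\qquad
\ps u{F_fv}=\E\big(u(X_0)f(X_\alpha)v(X_{\alpha'})\big),
\]
where $mh_n,m'h_n\le\delta$ and $0\le\alpha,\alpha',h'\le h_n$. The contraction
$F_f$ tends strongly to multiplication by $f$, uniformly in $\alpha,\alpha'$. By
\eqref{e:var}, $\|S_n(m'h_n)v-v\|^2\le\ps{v-S_n(\delta)v}v$. Together with
\eqref{e:sign} and \eqref{e:delta}, this gives, for large $n$,
\[
\|M_iv-S_n(mh_n)fv\|\le2\ee
\]
for all $v\in\mathcal V$ and all marks. Finally, as $n\to\infty$, the operators
$S_n(r)$ with $r\le\delta$ approach $\WW_\delta$ in the weak topology, uniformly
in $r$. This follows from the definition of $\WW_\delta$ and weak sequential
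compactness.

\textbf{Choice of the steps.} Let $u_i=(M_1\cdots M_i)^*1$ and $u_0=1$. Assume
$n_1,\dots,n_{i-1}$ are chosen. The vector $F_f^*u$ depends continuously on
$(\alpha,\alpha',u)$. So $u_{i-1}$ stays in a compact subset of the unit ball as
the configuration varies. We can therefore choose $n_i$ so large that, for every
configuration:
\begin{enumerate}
\item[(i)] if $I_i$ is unmarked, $|\ps{u_{i-1}}{(M_i-S(\delta))w}|\le\ee/q$ for
all $w$ in the relatively compact set $\bigcup_{m\le q}S(\delta)^m\WW\mathcal G$;
\item[(ii)] if $t_j\in I_i$, there is $W_j\in\WW_\delta$ with
$|\ps{u_{i-1}}{M_iv_j-W_jg_j}|\le3\ee$.
\end{enumerate}

\textbf{Conclusion.} Let $i_j$ be the index of the block of $t_j$. For $j\ge2$,
set $m=i_j-i_{j-1}-1$, so that $|m\delta-(t_j-t_{j-1})|\le2\delta$. By (ii), (i)
and \eqref{e:delta}, consecutive terms of the list
\[
\ps{u_{i_j}}{v_j},\quad\ps{u_{i_j-1}}{W_jg_j},\quad
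\ps{u_{i_{j-1}}}{S(\delta)^mW_jg_j},\quad\ps{u_{i_{j-1}}}{v_{j-1}}
\]
differ by at most $3\ee$, $\ee$ and $\ee$. For $j=1$ we have $u_{i_1-1}=1$ and
$W_1^*1=1$, so $|\ps{u_{i_1}}{v_1}-\ps1{g_1}|\le3\ee$. Since
$\ps1{M_1\cdots M_q1}=\ps{u_{i_p}}{v_p}$, summing these errors gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose increasing finite sets $\mathcal F_N$ whose union is $L^1(\mu)$-dense among
the functions bounded by $1$. Let $R_N$ be given by Proposition~\ref{p:blocks}
with $\ee=N^{-2}$. The sequence $(R_N)$ is admissible. All marginals equal $\mu$,
so by density $\E\prod f_j(X^{R_N}_{t_j})\to\E\prod f_j(Y_{t_j})$ for all
$t_1<\dots<t_p$ and all bounded Borel $f_j$. Hence $Y$ is a Markov transform of
$X$.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{s:B}

We first construct the process. We then prove two estimates that hold for all sets
of times, and show that they force a semigroup to solve \eqref{e:yablo}.

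\subsection{Construction of the process}

Set $b_1=4$ and $b_{k+1}=4b_k^{2^k}$. Let
$\Omega=\prod_{k\ge1}\{b_k,b_k^2,b_k^3,\dots,b_k^{2^k}\}$, with the product of the
uniform laws, and denote its coordinates by $c_k$. Then
\begin{equation}\label{e:c}
4^k\le b_k\le c_k\le b_{k+1}/4.
\end{equation}
The space $\Omega$ serves to build a Hilbert space. It is not the probability
space on which $X$ is defined.

\begin{lem}\label{l:yablo}
There is no sequence of functions $x_k:\Omega\to\,]0,1]$ such that $x_k$ is
$\sigma(c_j,\,j\ge k)$-measurable for all $k$ and, almost everywhere,
$\sum x_k<\infty$ and \eqref{e:yablo} holds.
\end{lem}

\begin{proof}
The sum $s_k=\sum_{j>k}x_j$ is independent of $c_k$. Given $s_k$, at most one of
the $2^k$ values of $c_k$ satisfies $1\le c_ks_k<b_k$. By the Borel--Cantelli
lemma, this happens a.e.\ for finitely many $k$ only. Since $x_k\to0$,
\eqref{e:yablo} gives $c_ks_k\to\infty$. Hence $c_ks_k\ge b_k$ for large $k$, and
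then $x_k\le1/b_k$. So $s_k\le2/b_{k+1}$ for large $k$, and $c_ks_k\le1/2$ by
\eqref{e:c}. This is a contradiction.
\end{proof}

\begin{defi}[Trees]
For $1\le k\le m$, let $\T_{k,m}$ be the following rooted tree. Its root $o$ has
type $k$ and has one child of each type $j>m$. Every other vertex, of type $j$
say, has one child of each type $i>j$. Let $\mathbb F$ be the disjoint union of
all the trees $\T_{k,m}$.
\end{defi}

A non-root vertex of type $j$ and its descendants form a copy of $\T_{j,j}$. Let
$o'$ be the child of type $m+1$ of the root of $\T_{k,m}$. Deleting the edge $oo'$
gives the decomposition
\begin{equation}\label{e:cut}
\T_{k,m}=\T_{k,m+1}\sqcup\T_{m+1,m+1}.
\end{equation}

Let $H=L^2(\Omega;\ell^2(\mathbb F))$. It is the orthogonal sum of the spaces
$H_{k,m}=L^2(\Omega;\ell^2(\T_{k,m}))$. For $y\in H$, the coordinate $y_a$ at a
vertex $a$ and the $\ell^2$-norm $|y|$ are functions on $\Omega$. We denote by
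$e_a$ the unit vector at $a$. Let $\widehat H=H\oplus H$, with elements $(y,w)$.
We identify $H$ with $\{w=0\}$ and write $P$ for the projection onto $H$. The
component $w$ is the hidden memory of the process.

Given positive constants $\beta_j$ and $n\ge0$, consider the linear system
\begin{equation}\label{e:sys}
\dot y_a=\sqrt{c_i}\,y_{a^-}-\sqrt{c_j}\sum_{a'}y_{a'}-\beta_jw_a,
\qquad\dot w_a=\beta_jy_a,
\end{equation}
for the vertices $a$ of type $j\le n$. Here $a^-$ is the parent of $a$ and $i$ is
its type; this term is absent if $a$ is a root. The sum runs over the children of
$a$ of type at most $n$. The coordinates at vertices of type larger than $n$ stay
constant. The system reads $\dot u=A_nu$ for a bounded skew-adjoint operator $A_n$
on $\widehat H$.

\begin{lem}
The constants $\beta_j$ can be chosen so that $e^{tA_n}$ converges strongly, for
every $t$, to a strongly continuous orthogonal group $U_t$.
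\end{lem}

\begin{proof}
Write $A_n=A_{n-1}+D_n+\beta_nJ_n$. Here $D_n$ collects the edges between the
vertices of type $n$ and their parents, and $J_n$ acts by
$(y_a,w_a)\mapsto(-w_a,y_a)$ at the vertices of type $n$ and by $0$ elsewhere.

Let $u$ be supported on the types less than $n$. Set $u(t)=e^{tA_{n-1}}u$ and
$\tilde u(t)=u(t)+\beta_n^{-1}J_nD_nu(t)$. The vector $J_nD_nu(t)$ has only
$w$-coordinates of type $n$, so $A_{n-1}$ and $D_n$ annihilate it. Also
$J_nu(t)=0$ and $J_n^2D_nu(t)=-D_nu(t)$. Hence $A_n\tilde u(t)=A_{n-1}u(t)$, and
\[
\tilde u'(t)-A_n\tilde u(t)=\beta_n^{-1}J_nD_nA_{n-1}u(t).
\]
It follows that
\[
\|e^{tA_n}u-e^{tA_{n-1}}u\|\le\beta_n^{-1}\|D_n\|\,(2+|t|\,\|A_{n-1}\|)\,\|u\|.
\]
Choose $\beta_n$ recursively so that this is at most $2^{-n}(1+|t|)\|u\|$. Then
$e^{tA_n}u$ converges locally uniformly in $t$ for a dense set of vectors $u$,
hence for all $u$.
\end{proof}

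Let $(\mathsf e_i)_{i\in\N}$ be an orthonormal basis of $H$ made of vectors
$g\,e_a$ with $g\in L^2(\Omega)$. Let $\Gamma$ be an isonormal Gaussian process on
$\widehat H$, and define
\[
X_t=\big(\Gamma(U_t\mathsf e_i)\big)_{i\in\N},\qquad K(h)=PU_h|_H.
\]
The process $X$ is stationary and Gaussian, with marginal
$\mu=\mathcal N(0,1)^{\otimes\N}$. The map sending $u\in H$ to
$\hat u(x)=\sum_i\ps u{\mathsf e_i}x_i$ embeds $H$ isometrically in $L^2(\mu)$,
and $\hat u(X_t)=\Gamma(U_tu)$. Therefore
\begin{equation}\label{e:chaos}
\hat u(X_h)=\widehat{K(h)u}\,(X_0)+\Gamma\big((I-P)U_hu\big),
\end{equation}
where the last term is independent of $X_0$. In particular, $F(h)$ leaves $H$
invariant and acts on it as $K(h)$.

\subsection{Two uniform estimates}

Fix a point of $\Omega$, an integer $n$ and a finite set $R$. For $s\le t$, let
$\Psi(t,s)$ be the evolution from time $s$ to time $t$ of \eqref{e:sys}, in which
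$w$ is reset to $0$ at each time of $R\cap\,]s,t]$. It is a contraction of
$\ell^2(\mathbb F)\oplus\ell^2(\mathbb F)$. The bounds below depend neither on the
point of $\Omega$, nor on $n$, nor on $R$.

The first lemma says that roots have zero decorrelation rate, although their
number of children is unbounded. The reason is that the children inhibit one
another.

\begin{lem}\label{l:rate}
For each $k$, there is a bounded Borel function $\theta_k\ge0$ with
$\theta_k(0^+)=0$ such that, for all $m\ge k$ and $s<t$, the root $o$ of
$\T_{k,m}$ satisfies
\[
1-\ps{\Psi(t,s)e_o}{e_o}\le(t-s)\,\theta_k(t-s).
\]
\end{lem}

\begin{proof}
We may assume $s=0$ and $n\ge k$. Set $z=1/t$. In this proof, scalar products and
norms are those of $L^2([0,t],e^{-2zr}dr)$. If $\varphi$ is absolutely continuous
on $[r_0,r_1]$ and $\varphi(r_0)=0$, then
\begin{equation}\label{e:ipp}
\int_{r_0}^{r_1}e^{-2zr}\dot\varphi\,dr
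=e^{-2zr_1}\varphi(r_1)+2z\int_{r_0}^{r_1}e^{-2zr}\varphi\,dr.
\end{equation}

\textbf{Response of a subtree.} For $j\le n$, consider the system with resets on
$\T_{j,j}$, started from $0$, with a force $f$ added to the equation for
$\dot y_o$. Let $\mathsf X_jf$ be the resulting function $y_o$. This defines a
bounded operator $\mathsf X_j$. Set $\mathsf S_j=\sum_{j<i\le n}\mathsf X_i$ and
$\mathsf R_j=(\mathsf S_j+\mathsf S_j^*)/2$. Both vanish for $j\ge n$.

The subtree of the child of type $i$ is driven by the force $\sqrt{c_j}\,y_o$.
Hence $y=y_o$ and $w=w_o$ satisfy
\[
\dot y=f-c_j\mathsf S_jy-\beta_jw.
\]
By \eqref{e:ipp} with $\varphi=y^2$, we have $\ps y{\dot y}\ge z\|y\|^2$. By
\eqref{e:ipp} with $\varphi=w^2$ between successive resets, we have
$\beta_j\ps yw=\ps{\dot w}w\ge0$. Thus
\[
\ps fy\ge\ps y{(z+c_j\mathsf R_j)y}.
\]
If $\mathsf R_j\ge0$, this and the Cauchy--Schwarz inequality give
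$0\le\ps f{\mathsf X_jf}\le\ps f{(z+c_j\mathsf R_j)^{-1}f}$. By downward induction
on $j$,
\[
0\le\mathsf R_{j-1}\le\mathsf R_j+(z+c_j\mathsf R_j)^{-1}.
\]
Let $\rho_j=\max(\|\mathsf R_j\|,1/z)$. The convex function $x+(z+c_jx)^{-1}$
equals $1/z$ at $0$, so its maximum on $[0,\rho_j]$ is attained at $\rho_j$. With
\eqref{e:c}, we get $\rho_{j-1}\le\rho_j+(z+4^j/z)^{-1}$. Hence, for all $m$,
\[
\|\mathsf R_m\|\le\rho(t):=t+\sum_{j\ge1}\frac1{t^{-1}+4^jt}.
\]
The $j$-th term of the series is at most $\min(t,2^{-j})$, so $\rho(0^+)=0$.

\textbf{Motion of the root.} Now start the system on $\T_{k,m}$ from $e_o$,
without force. Then $|y|\le1$, $|w|\le\beta_kt$ on $[0,t]$, and
$\dot y=-c_k\mathsf S_my-\beta_kw$. By \eqref{e:ipp} with $\varphi=1-y^2\ge0$,
\[
e^{-2}\big(1-y(t)^2\big)\le-2\ps y{\dot y}
\le2t\big(b_{k+1}\rho(t)+\beta_k^2t\big).
\]
This holds for every $t>0$. Since $y$ is continuous and $y(0)=1$, it stays
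positive on an interval $[0,t_k]$ depending only on $k$. On this interval
$1-y\le1-y^2$, and we take $\theta_k(t)=2e^2(b_{k+1}\rho(t)+\beta_k^2t)$. For
$t>t_k$, we take $\theta_k(t)=2/t_k$.
\end{proof}

The second lemma describes the effect of one edge. On $\T_{k,m}$, let $\Psi^0$ be
the evolution obtained by deleting the edge $oo'$. Under \eqref{e:cut}, it is the
direct sum of the evolutions on $\T_{k,m+1}$ and $\T_{m+1,m+1}$. The deleted
operator is $\Delta(y,w)=\sqrt{c_k}\,(y_oe_{o'}-y_{o'}e_o)$.

\begin{lem}\label{l:edge}
There are constants $C_{k,m}$ such that, on $\T_{k,m}$ and for $n>m$,
\[
\|\Psi(t,0)-\Psi^0(t,0)-t\Delta\|\le C_{k,m}\,t^{3/2}.
\]
\end{lem}

\begin{proof}
Both evolutions have the same resets, so Duhamel's formula holds:
\[
\Psi(t,s)-\Psi^0(t,s)=\int_s^t\Psi(t,r)\,\Delta\,\Psi^0(r,s)\,dr.
\]
In particular $\|\Psi(t,s)-\Psi^0(t,s)\|\le\sqrt{c_k}\,(t-s)$. The vertices $o$
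and $o'$ are the roots of the two pieces of \eqref{e:cut}. By Lemma~\ref{l:rate}
and \eqref{e:contr}, for $e\in\{e_o,e_{o'}\}$ and $0\le r\le t\le1$, both
$\|\Psi(t,r)e-e\|$ and $\|\Psi^0(r,0)^*e-e\|$ are $O(\sqrt t)$. Hence
$\|\Psi(t,r)\Delta\Psi^0(r,0)-\Delta\|\le C_{k,m}\sqrt t$. For $t\ge1$ this bound
is trivial. It remains to integrate in $r$.
\end{proof}

We gather these properties in a definition. Random durations are allowed, because
we shall work with resolvents.

\begin{defi}\label{d:comp}
Let $\tau\ge0$ be a random variable with $\E\tau^{3/2}<\infty$. An operator $T$ on
$H$ is \emph{compatible with $\tau$} if:
\begin{enumerate}
\item[(1)] $\|T-\PP(\tau=0)I\|\le\PP(\tau>0)$;
\item[(2)] $T$ commutes with multiplication by $L^\infty(\Omega)$ and leaves each
$H_{k,m}$ invariant; its restriction is denoted by $T^{k,m}$;
\item[(3)] $(T^{k,k}e_o)_o$ is $\sigma(c_j,\,j\ge k)$-measurable;
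\item[(4)] $(T^{k,m}e_o)_o\ge1-\E(\tau\theta_k(\tau))$ a.e.\ on $\Omega$;
\item[(5)] $\|T^{k,m}-T^{k,m+1}\oplus T^{m+1,m+1}-\E(\tau)\Delta\|
\le C_{k,m}\E(\tau^{3/2})$.
\end{enumerate}
\end{defi}

Only the law of $\tau$ matters. For a given law, the compatible operators form a
convex and weakly closed set of contractions. A mixture of compatible operators is
compatible with the corresponding mixture of laws.

A product $K(h_1)\cdots K(h_p)$ with $\sum h_i=t$ is the strong limit, as
$n\to\infty$, of $Pe^{h_1A_n}P\cdots Pe^{h_pA_n}|_H$. At each point of $\Omega$,
the latter operator is of the form $P\Psi(t,0)P$. On $\T_{k,k}$ it involves only
the $c_j$ with $j\ge k$. By Lemmas~\ref{l:rate} and \ref{l:edge},
\begin{equation}\label{e:comp}
K(h_1)\cdots K(h_p)\text{ is compatible with the constant }h_1+\dots+h_p.
\end{equation}
Finally, any vertex becomes a root after finitely many cuts \eqref{e:cut}. So (4)
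and (5) give constants $C_i$ such that, whenever $T$ is compatible with $\tau$,
\begin{equation}\label{e:diag}
1-\ps{T\mathsf e_i}{\mathsf e_i}\le C_i\,\E(\tau+\tau^{3/2}).
\end{equation}

\subsection{Non-existence of a compatible resolvent}

\begin{pro}\label{p:key}
There is no family $(G_\lambda)_{\lambda>0}$ of operators on $H$ such that
$G_\lambda-G_{\lambda'}=(\lambda'-\lambda)G_\lambda G_{\lambda'}$ for all
$\lambda,\lambda'$, and each $\lambda G_\lambda$ is compatible with an exponential
variable of parameter $\lambda$.
\end{pro}

\begin{proof}
Assume such a family exists.

\textbf{The generator.} By \eqref{e:diag} and \eqref{e:contr}, the contractions
$\lambda G_\lambda$ tend strongly to $I$ as $\lambda\to\infty$. Hence
$G_\lambda=(\lambda-\LL)^{-1}$, where $\LL$ generates a contraction semigroup. A
vector $u$ is in the domain of $\LL$ exactly when $\lambda(\lambda G_\lambda u-u)$
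converges, and the limit is then $\LL u$. Multiplying (5) by $\lambda$ and letting
$\lambda\to\infty$, we obtain
\begin{equation}\label{e:gen}
\LL^{k,m}=\big(\LL^{k,m+1}\oplus\LL^{m+1,m+1}\big)+\Delta,
\end{equation}
with equality of the domains.

From now on $\lambda$ is a positive integer, and identities between functions on
$\Omega$ hold almost everywhere. We have $\lambda\|G_\lambda u\|\le\|u\|$ and
$\ps{G_\lambda u}u\ge\lambda\|G_\lambda u\|^2$. Applying them to $\mathbf 1_Bu$
for all measurable $B\subset\Omega$, and using (2), we see that both inequalities
hold pointwise on $\Omega$. Set
\[
g_{k,m}=G^{k,m}_\lambda e_o,\qquad x_{k,m}=(g_{k,m})_o,\qquad
g_k=g_{k,k},\qquad x_k=x_{k,k}.
\]
We indicate the dependence on $\lambda$ only when needed. Then
$\lambda|g_{k,m}|^2\le x_{k,m}\le1/\lambda$. Moreover $x_{k,m}>0$. Indeed, if
$g_{k,m}$ vanishes on $B$, then $G_\lambda(\mathbf 1_Be_o)=0$, and $G_\lambda$ is
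injective.

\textbf{The recursion.} Split $g_{k,m}=(g',g'')$ according to \eqref{e:cut}. By
\eqref{e:gen},
\[
(\lambda-\LL^{k,m+1})g'=(1-\sqrt{c_k}\,g''_{o'})\,e_o,\qquad
(\lambda-\LL^{m+1,m+1})g''=\sqrt{c_k}\,x_{k,m}\,e_{o'}.
\]
By (2), it follows that
\[
g''=\sqrt{c_k}\,x_{k,m}\,g_{m+1},\qquad g'=(1-c_kx_{k,m}x_{m+1})\,g_{k,m+1}.
\]
Evaluating the second identity at the root gives
\begin{equation}\label{e:rec}
\frac1{x_{k,m}}=\frac1{x_{k,m+1}}+c_kx_{m+1},\qquad
\frac{g'}{x_{k,m}}=\frac{g_{k,m+1}}{x_{k,m+1}}.
\end{equation}
So $x_{k,m}$ increases with $m$ to a limit $x_{k,\infty}\in\,]0,1/\lambda]$, the
series $\sum x_j$ converges, and
\begin{equation}\label{e:almost}
\frac1{x_k}=\frac1{x_{k,\infty}}+c_k\sum_{j>k}x_j.
\end{equation}

\textbf{No memory remains at infinity.} We claim that
$x_{k,\infty}(\lambda)=1/\lambda$. Iterating \eqref{e:rec}, we see that the
restriction of $g_{k,m}$ to the subtree of the child of type $j>m$ is
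$\sqrt{c_k}\,x_{k,m}\,g_j$. Therefore
\[
|g_{k,m}-x_{k,m}e_o|^2=c_kx_{k,m}^2\sum_{j>m}|g_j|^2
\le c_k\sum_{j>m}x_j\xrightarrow[m\to\infty]{}0.
\]
The resolvent identity gives
\[
x_{k,m}(1)-x_{k,m}(\lambda)=(\lambda-1)\big(G^{k,m}_\lambda\,g_{k,m}(1)\big)_o.
\]
By the pointwise bound on $G_\lambda$, we may replace $g_{k,m}(1)$ by
$x_{k,m}(1)e_o$ in the limit $m\to\infty$. We get
\[
x_{k,\infty}(1)-x_{k,\infty}(\lambda)
=(\lambda-1)\,x_{k,\infty}(1)\,x_{k,\infty}(\lambda).
\]
Thus $x_{k,\infty}(\lambda)=1/(\lambda+\gamma_k)$, where $\gamma_k\ge0$ is a
finite function on $\Omega$ that does not depend on $\lambda$. By (4), which is
uniform in $m$,
\[
\frac{\lambda\gamma_k}{\lambda+\gamma_k}
=\lambda\big(1-\lambda x_{k,\infty}(\lambda)\big)
\le\int_0^\infty se^{-s}\,\theta_k(s/\lambda)\,ds
\xrightarrow[\lambda\to\infty]{}0.
\]
Hence $\gamma_k=0$, as claimed.

For $\lambda=1$, \eqref{e:almost} is now \eqref{e:yablo}. In view of (3), this
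contradicts Lemma~\ref{l:yablo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\textbf{Point (a).} Let $Y$ be a stationary Markov process with
$\mathrm{Law}(Y_0,Y_t)\in\NN_t$ for all $t$. By \eqref{e:prod}, \eqref{e:chaos}
and \eqref{e:comp}, its transition operators leave $H$ invariant, and their
restrictions form a semigroup $(T_t)$ with $T_t$ compatible with $t$. By
\eqref{e:diag}, this semigroup is strongly continuous. Its resolvent
$G_\lambda=\int_0^\infty e^{-\lambda t}T_t\,dt$ contradicts
Proposition~\ref{p:key}.

\textbf{Point (b).} Iterating \eqref{e:chaos}, we see that the $i$-th coordinates
of $X^R_s$ and $X^R_t$ form a Gaussian pair. Their covariance is
$\ps{T\mathsf e_i}{\mathsf e_i}$, where $T$ is a product as in \eqref{e:comp}. By
\eqref{e:diag}, the fourth moment of their difference is at most
$48\,C_i^2(t-s)^2$ for $t-s\le1$. Kolmogorov's criteria show that $X$ has a
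continuous version and that each coordinate of $(X^R)_R$ is tight. Tightness in
the countable product follows.

\textbf{Point (c).} This is Lemma~\ref{l:grid}.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{s:C}

In this section $X$, $\mu$, $H$ and $K$ are those of Section~\ref{s:B}. By
Lemma~\ref{l:grid}, only (a) and (b) have to be checked.

\subsection{A real process}

We encode $X$ in a single coordinate by a standard category argument.

\begin{lem}
There are a bounded continuous function $\phi:\R^\N\to\R$ and a Borel map $\chi$
such that $\chi\circ\phi=\mathrm{id}$ $\mu$-a.e.
\end{lem}

\begin{proof}
Let $f_i(x)=\arctan x_i$. Let $\mathcal O_{i,q}$ be the set of
$\phi\in C_b(\R^\N)$ such that $\int|f_i-\zeta\circ\phi|\,d\mu<1/q$ for some
Lipschitz function $\zeta$. This set is open for the uniform norm.

It is also dense. Given $\phi$ and $\eta>0$, choose finitely many disjoint compact
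sets, of total measure at least $1-\eta$, on each of which $\phi$ and $f_i$
oscillate by less than $\eta$. By Tietze's theorem, some $\phi'$ with
$\|\phi'-\phi\|_\infty\le2\eta$ takes distinct constant values on these sets. Take
$\zeta$ Lipschitz, bounded by $2$, and sending each of these constants to a value
of $f_i$ on the corresponding set. Then $\int|f_i-\zeta\circ\phi'|\,d\mu\le5\eta$.

By Baire's theorem, some $\phi$ lies in every $\mathcal O_{i,q}$. Each coordinate
$x_i$ is then a.e.\ equal to a Borel function of $\phi$.
\end{proof}

By Lemma~\ref{l:code} and the continuity of $\phi$, the bounded real process
$\xi=\phi(X)$ satisfies (a) and (b).

\subsection{A planar It\^o process}

We run $\xi$ in the local time scale of a diffusion. Let $\Theta$ be a stationary
reflected Brownian motion on $[0,\pi]$, independent of $X$, and let $\nu$ be its
uniform marginal. Let $(\ell_t)_{t\in\R}$ be its local time at $0$, normalized by
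$\ell_0=0$ and $\E\ell_t=t$. Define
\[
V_t=1-\cos\Theta_t,\qquad Z_t=(V_t,\;V_t\,\xi_{\ell_t}).
\]
The process $Z$ is stationary and continuous. The factor $\xi_{\ell_t}$ is
constant on each excursion of $V$ away from $0$. So It\^o's formula and the
balayage formula \cite[Theorem VI.4.2]{RY} give
\begin{equation}\label{e:ito}
dZ_t=(1,\xi_{\ell_t})\big(\sin\Theta_t\,dB_t+\tfrac12\cos\Theta_t\,dt\big),
\end{equation}
where $B$ is a Brownian motion. Thus $Z$ is an It\^o process with bounded
coefficients.

\begin{proof}[Proof of (b) for $Z$]
For $u\in\R^2$, \eqref{e:ito} gives
$\E(e^{u\cdot Z_h}\mid Z_0)\le e^{C(|u|+|u|^2)h}e^{u\cdot Z_0}$. By
\eqref{e:prod}, $\E\,e^{u\cdot(Z^R_t-Z^R_s)}\le e^{C(|u|+|u|^2)(t-s)}$. Taking
$|u|=(t-s)^{-1/2}$, we obtain $\E|Z^R_t-Z^R_s|^4\le C'(t-s)^2$ for $t-s\le1$.
Kolmogorov's criterion applies.
\end{proof}

\begin{proof}[Proof of (a) for $Z$]
By Lemma~\ref{l:code}, we may replace $Z$ by the process $(\Theta_t,X_{\ell_t})$,
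whose marginal is $\nu\otimes\mu$. By \eqref{e:chaos}, its products \eqref{e:prod}
leave the subspace $\mathbf H=L^2(\nu;H)$ invariant. By the Markov property of
$\Theta$, the product associated with $0=r_0<\dots<r_p=t$ acts there as the
operator $\mathbf K$ given by
\begin{equation}\label{e:bold}
\ps{u'}{\mathbf Ku}=\E\ps{u'(\Theta_0)}{\Phi\,u(\Theta_t)},\qquad
\Phi=K(\ell_{r_1}-\ell_{r_0})\cdots K(\ell_{r_p}-\ell_{r_{p-1}}).
\end{equation}
Assume that (a) fails. We obtain a semigroup $(\mathbf T_t)$ on $\mathbf H$, where
$\mathbf T_t$ lies in the weakly closed convex hull of the operators
\eqref{e:bold}. We shall extract from it a resolvent on $H$, by the computation
behind Krein's resolvent formula.

\textbf{The generator away from $0$.} Let $f\in C^2([0,\pi])$ vanish near $0$,
with $f'(\pi)=0$, and let $v\in H$. We have $\Phi=I$ on $\{\ell_t=0\}$. The
probability that $\ell_t>0$ while $\Theta_0$ or $\Theta_t$ lies in the support of
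$f$ is $o(t^2)$. By the Cauchy--Schwarz inequality in \eqref{e:bold}, both
$\mathbf K(fv)$ and $\mathbf K^*(fv)$ equal $fv+\frac t2f''v+o(t)$, uniformly in
the partition. The same then holds for $\mathbf T_t$. Hence $(\mathbf T_t)$ is
strongly continuous, and both its generator and the adjoint of its generator map
$fv$ to $\frac12f''v$.

\textbf{The boundary resolvent.} Let $\mathbf G_z$ be the resolvent of
$(\mathbf T_t)$. Let $G^0_z$ be the resolvent of $\Theta$ killed at $0$, viewed as
a self-adjoint operator on $L^2(\nu)$ or on $\mathbf H$. Set
\[
\kappa_z=1-zG^0_z1=\frac{\cosh(\sqrt{2z}\,(\pi-\cdot))}{\cosh(\pi\sqrt{2z})},
\qquad p_z=\int\kappa_z\,d\nu,\qquad\psi(z)=zp_z.
\]
The function $\psi(z)=\frac{\sqrt{2z}}{2\pi}\tanh(\pi\sqrt{2z})$ is a bijection of
$]0,+\infty[$. The resolvent identity for $G^0$ gives
\begin{equation}\label{e:kappa}
(z'-z)G^0_z\kappa_{z'}=\kappa_z-\kappa_{z'},\qquad
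(z'-z)\ps{\kappa_z}{\kappa_{z'}}=\psi(z')-\psi(z).
\end{equation}
We also write $\kappa_z$ for the operator $v\mapsto\kappa_zv$ from $H$ to
$\mathbf H$.

By the previous step, $\mathbf G_z-G^0_z$ and its adjoint vanish on the vectors
$(zf-\frac12f'')v$. A function $g$ orthogonal to all the $zf-\frac12f''$ solves
$g''=2zg$ with $g'(\pi)=0$, so it is a multiple of $\kappa_z$. Hence there is a
bounded operator $G_{\psi(z)}$ on $H$ such that
\begin{equation}\label{e:krein}
\mathbf G_z=G^0_z+\kappa_z\,G_{\psi(z)}\,\kappa_z^*.
\end{equation}
Insert \eqref{e:krein} in the resolvent identity for $\mathbf G$ and use
\eqref{e:kappa}. With $\lambda=\psi(z)$ and $\lambda'=\psi(z')$, what remains is
\[
\kappa_z\big(G_{\lambda'}-G_\lambda
+(\lambda'-\lambda)G_\lambda G_{\lambda'}\big)\kappa_{z'}^*=0.
\]
So $(G_\lambda)_{\lambda>0}$ satisfies the resolvent identity.

\textbf{Compatibility.} Let $\overline T_t$ be the compression of $\mathbf T_t$ to
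the constant functions, identified with $H$. The compression of \eqref{e:bold} is
$\E\Phi$. So $\overline T_t$ is compatible with $\ell_t$, by \eqref{e:comp}. Let
$\sigma$ be an independent exponential time of parameter $z$, and let
$\lambda=\psi(z)$. By \eqref{e:krein},
\[
\int_0^\infty ze^{-zt}\,\overline T_t\,dt=(1-p_z)I+p_z\,\lambda G_\lambda,
\]
and this operator is compatible with $\ell_\sigma$.

The function $\kappa_z$ is the probability of reaching $0$ before $\sigma$, so
$\PP(\ell_\sigma>0)=p_z$. It follows from Definition~\ref{d:comp} that
$\lambda G_\lambda$ is compatible with $\ell_\sigma$ conditioned to be positive.
This conditional law is exponential, because the inverse local time is a
subordinator. Its mean is $\E(\ell_\sigma)/p_z=1/(zp_z)=1/\lambda$. Thus
$(G_\lambda)$ contradicts Proposition~\ref{p:key}.
\end{proof}

\begin{remq}\label{r:sde}
Outside a negligible set of times, the coefficients in \eqref{e:ito} are functions
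of $Z_t$. So \eqref{e:ito} is Gy\"ongy's equation for $Z$. The process
$(V_t,V_t\,\xi_0)$ is a stationary Markov solution of this equation with the same
marginal. By Theorem~\ref{C}, it cannot be reached by making $Z$ Markov at finite
sets of times, and neither can any other stationary Markov solution.
\end{remq}

\end{document}
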